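\documentclass[12pt,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1 :} #2\par\nopagebreak\smallskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Find}{\sF_{\mathrm{ind}}}
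\newcommand{\Fproj}{\sF_{\mathrm{proj}}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Wave packets and spaces of functionals]{Wave packets and spaces of functionals with wave front set conditions :\\ a short proof of Dabrowski's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46F05; Secondary : 35A18, 46A45, 81T20}
\keywords{Wave front set, Microcausal functionals, Wave packets, Nuclear spaces.}

\begin{abstract}
Dabrowski showed that smooth functionals with derivatives in generalized H\"ormander spaces, or in spaces of multilinear maps on them, form complete nuclear algebras with hypocontinuous product. We prove this directly from the definitions, for arbitrary cones, polar support conditions and vector values. One wave packet expansion turns the microlocal conditions into rapid decay along subsequences. Completeness, nuclearity, duality and the vector valued product then follow from estimates on series with positive terms. We also make explicit two hypotheses without which the statement on products is false.
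\end{abstract}

\maketitle

\section*{\textsc{Introduction}}

Wave front sets have been part of quantum field theory on curved spacetimes since the work of Radzikowski \cite{Rad}. In the perturbative algebraic approach \cite{BDF}, an observable is a microcausal functional, that is, a smooth function of the field whose derivatives have wave front sets in given open cones. Brunetti, Fredenhagen and Ribeiro \cite{BFR} put a nuclear topology on these functionals. Completeness is more delicate, since the underlying spaces of distributions are not even sequentially complete \cite{DB}.

Dabrowski \cite{Dab1} overcame this by imposing the cone condition on the union $DWF(u)=\bigcup_sWF_s(u)$ of the Sobolev wave front sets. In \cite[Theorem 20]{Dab2} he proved that the resulting spaces of functionals, and their operadic variants defined by multilinear maps, are complete nuclear algebras with hypocontinuous product. His proof rests on the main theorem of \cite{Dab1}. That theorem is reached by comparing a family of inductive and projective topologies, first for open and closed cones, and uses quasi-(LB) spaces and a computation of compact disks. For the product one needs in addition the hypocontinuity theorem of Brouder, Dang and H\'elein \cite{BDH}, its extension to general cones, and Schwartz's crossing theorem for vector valued distributions \cite{Sch2}. The later account \cite{BDLR} relies on \cite{Dab1,Dab2}, and \cite{HRV} studies a different class of functionals. We know of no independent proof.

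The proof given here uses none of these results. We expand a distribution as $u=\sum_i\langle u,f_i\rangle e_i$ in wave packets which concentrate both in position and in direction as their frequency grows. For any cone $\lambda$, the condition $DWF(u)\subset\lambda$ becomes the following:
\begin{center}
\emph{the coefficients of $u$ decay rapidly along every sequence of packets\\ that converges to a point outside $\lambda$.}
\end{center}
No regularity of $\lambda$ enters this condition, and the duality between a cone and its complement reduces to the Bolzano--Weierstrass theorem. The expansion also writes the identity as a convex combination of an equicontinuous sequence of rank one operators. This gives nuclearity, and allows vector valued distributions to be multiplied term by term.

The tools are classical. The scaling of the packets is that of C\'ordoba and Fefferman \cite{CF}. Our system is a periodic variant of the wave atoms of Demanet and Ying \cite{DY}, built by the method of Daubechies, Grossmann and Meyer \cite{DGM}. It is well known that wave front sets can be read from phase space transforms \cite{Del} or from discrete coefficients \cite{MPSV}. Frames have been used to compare other function spaces with sequence spaces, for instance by Debrouwere and Neyt \cite{DN}. Our arguments on sequences are modelled on K\"othe duality \cite[\S 30]{Kot} and on the Grothendieck--Pietsch criterion \cite{Pie}. What we add is the sequence description of Dabrowski's topology for an arbitrary cone, and the proof of his theorem that follows from it.

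The statement on products in \cite{Dab2} needs two clarifications. The compatibility of the cones must hold for every splitting of the variables, as it does in the examples for which it is asserted there. If supports are tested against a subspace of the dual of the algebra of values, its annihilator must be an ideal, which is automatic for the default choice. Remark \ref{counter} gives counterexamples otherwise. Completeness and nuclearity need neither condition.

Section 1 contains the definitions and the textbook facts we use. In Part 1, section 2 builds the packets, section 3 gives the sequence description, and section 4 deals with bilinear maps. Part 2 states and proves the theorem. The brackets constructed in \cite[sections 6, 7]{Dab2} are not discussed.

\section{Preliminaries}

Let $M$ be a $\sigma$-compact manifold of dimension $d$ and $E\to M$ a vector bundle of finite rank. We write $E^*$ for its dual twisted by densities, so that $\cD'(M;E)$ is the strong dual of $\cD(M;E^*)$. Distributions are complex, and locally convex spaces are complex and Hausdorff. Cones and their complements are taken in $\dot T^*M=T^*M\setminus0$. We put
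\[\lambda_1\dot\times\lambda_2=\big((\lambda_1\cup0)\times(\lambda_2\cup0)\big)\setminus0 .\]

\subsection{Generalized H\"ormander spaces}
For a test function $\chi$ supported in a trivializing chart and a closed cone $V\subset\R^d\setminus0$, let
\[P_{N,\chi,V}(u)=\sup_{\eta\in V}(1+|\eta|)^N|\widehat{\chi u}(\eta)| .\]
Let $\lambda$ be any cone and $(\Pi_N)$ an increasing sequence of closed cones contained in $\lambda$. Consider the $u\in\cD'(M;E)$ such that $P_{N,\chi,V}(u)<\infty$ whenever $\supp\chi\times V$ misses $\Pi_N$. With these seminorms and those of $\cD'$, they form a space that we call a \emph{stage} of $\cD'_{[\lambda]}$. Its elements supported in a given compact set form a stage of $\cE'_{[\lambda]}$. The unions of the stages are
\[\cD'_{[\lambda]}(M;E)=\{u\in\cD':DWF(u)\subset\lambda\},\qquad \cE'_{[\lambda]}(M;E)=\cD'_{[\lambda]}(M;E)\cap\cE' .\]
Each is given the bornologification of the inductive limit topology of its stages. In \cite{Dab1,Dab2} these spaces are written $\cD'_{\lambda,\overline\lambda}$ and $\cE'_{\lambda,\overline\lambda}$, and the topology is $\cI_{ibi}=\cI_{iii}^{born}$. Working in a single atlas, or with Sobolev norms in place of suprema, only shifts $N$ by a constant and gives the same limit.

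In a bornological space, a seminorm that is bounded on bounded sets is continuous. It follows that a multilinear map on bornological spaces is hypocontinuous if and only if it is bounded on products of bounded sets.

\subsection{Reminder on locally convex spaces}\label{facts}
We use the following facts.
\begin{enumerate}
\item[(F1)] The product $Z\epsilon\fE$ is the space of continuous linear maps $T:Z'_c\to\fE$, where $Z'_c$ is the dual with the topology of convergence on compact disks. For $\psi\in\fE'$ one has $\psi T\in Z$. The topology is given by the seminorms $(p\epsilon q)(T)=\sup_{|\psi|\le q}p(\psi T)$, with $p,q$ continuous seminorms on $Z,\fE$. It induces the injective topology on $Z\otimes\fE$. It is complete (resp.\ quasi-complete) if $Z$ and $\fE$ are \cite[Prop.\ 3, p.\ 29]{Sch1}.
\item[(F2)] A space is nuclear if every continuous seminorm is dominated by some $\sum_i\rho_i|\ell_i|$, with $(\rho_i)$ summable and $(\ell_i)$ an equicontinuous sequence of linear forms \cite[4.1.4]{Pie}. Nuclearity passes to subspaces, completions, products, tensor products and Hausdorff countable inductive limits \cite[Ch.\ 50]{Tre}. If $Z$ is complete (resp.\ nuclear), so is $C^\infty(\R^m,Z)$ \cite[Ch.\ 44, 51]{Tre}.
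\item[(F3)] Take the inductive limit of an increasing sequence of spaces, each a closed topological subspace of the next. Every bounded set lies in one term, and the limit is complete if the terms are \cite[II.6.5, II.6.6]{Sfr}.
\item[(F4)] A map is called smooth if it sends smooth curves to smooth curves. On $\R^m$ this is the usual notion. Bounded bilinear maps are smooth, higher derivatives are symmetric, and the chain and Leibniz rules hold \cite[3.14, 3.18, 5.5, 5.11]{KM}.
\end{enumerate}

\part{Wave packet expansions in generalized H\"ormander spaces}

\section{Wave packets}

Choose real functions $\phi\in\cD((-1,1)^d)$, $\beta_0\in\cD(\R^d)$ and $\beta\in\cD(\R^d\setminus0)$ such that, with $\beta_l=\beta(4^{-l}\,\cdot)$ for $l\ge1$,
\[\sum_{\nu\in\Z^d}\phi(\cdot-\nu)^2=1=\sum_{l\ge0}\beta_l^2 .\]
Put $\omega_{l,\nu}(\xi)=\beta_l(\xi)\phi(2^{-l}\xi-\nu)$ and discard the pairs $(l,\nu)$ for which this function is zero. For $y$ in the grid $2^{-l}\pi\Z^d/2\pi\Z^d$ of the torus $\R^d/2\pi\Z^d$, define
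\[g_{l,\nu,y}(x)=(2^{l+2}\pi)^{-d/2}\sum_{k\in\Z^d}\omega_{l,\nu}(k)\,e^{\ii k\cdot(x-y)} .\]
Write $w=4^l$. The frequencies $k$ of this polynomial lie in an open cube of side $2^{l+1}$ centred at $2^l\nu$, and $|k|\asymp w$ if $l\ge1$. The moduli of its coefficients have sum at most $w^d$. Each derivative of $\omega_{l,\nu}$ gains a factor $2^{-l}$, so summation by parts gives
\begin{equation}\label{decay}
|\partial^\kappa g_{l,\nu,y}(x)|\le C_{\kappa,L}\,w^{|\kappa|+d}\big(1+w^{1/2}\dist(x,y)\big)^{-L}\quad\text{for all }\kappa,L .
\end{equation}
For two frequencies $k,k'$ in that cube, $\sum_ye^{\ii(k'-k)\cdot y}=2^{(l+1)d}\delta_{kk'}$. Hence a distribution $v$ on the torus satisfies $\sum_y\langle v,\overline{g_{l,\nu,y}}\rangle g_{l,\nu,y}=\omega_{l,\nu}(D)^2v$. The sum of these terms over $(l,\nu)$ is $v$.

Now cover $M$ by a locally finite family of trivializing charts $M_\alpha$, identified with open subsets of $(-\pi,\pi)^d$. Choose real nonzero $\theta_\alpha\in\cD(M_\alpha)$ with $\sum\theta_\alpha^2=1$. Then repeat each chart once for every vector $\sigma_\alpha$ of its local basis of $E$, and let $\sigma_\alpha^*$ be the dual basis vector times the coordinate density. Let $I_\alpha$ be the set of indices $i=(\alpha,l,\nu,y)$, let $I=\bigsqcup_\alpha I_\alpha$, and put
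\[e_i=\theta_\alpha\, g_{l,\nu,y}\,\sigma_\alpha,\qquad f_i=\theta_\alpha\,\overline{g_{l,\nu,y}}\,\sigma^*_\alpha,\qquad w_i=4^l .\]
There are $O(4^{ld})$ indices of level $l$ in $I_\alpha$. We can therefore choose constants $c_\alpha>0$ so that the numbers $\rho_i=c_\alpha w_i^{-d-1}$ satisfy $\sum_I\rho_i=1$.

A sequence indexed by $I$ is \emph{moderate} if on each $I_\alpha$ it is $O(w_i^N)$ for some $N$. It is \emph{rapid} on $\Sigma\subset I_\alpha$ if it is $O(w_i^{-N})$ on $\Sigma$ for every $N$. By \eqref{decay}, the coefficients $u_i=\langle u,f_i\rangle$ of a distribution are moderate, uniformly on bounded subsets of $\cD'$. For a test section $h$, the sequence $\langle e_i,h\rangle$ vanishes outside finitely many $I_\alpha$. It is rapid on those, because smooth functions have rapidly decreasing Fourier coefficients. The identity on the torus thus gives
\begin{equation}\label{expansion}
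u=\sum_{i\in I}u_ie_i\qquad(u\in\cD'(M;E)),
\end{equation}
with absolute convergence against each test section.

Let $x_i$ be a point of $\supp\theta_\alpha$ nearest to $y$ on the torus. An infinite set $\Sigma\subset I_\alpha$ \emph{converges to} $(x,\xi)\in\dot T^*M$ if $x_i\to x$ and $\nu/|\nu|\to\xi/|\xi|$ along $\Sigma$, in the chart $M_\alpha$. Note that $w_i\to\infty$ along $\Sigma$, so the directions of all the frequencies $k$ also tend to that of $\xi$. By compactness, \emph{every infinite subset of $I_\alpha$ contains a convergent one}.

\begin{lemma}\label{packets}
Let $\Sigma\subset I_\alpha$ converge to $(x,\xi)$ and let $N\ge0$.
\begin{enumerate}
\item[(a)] Let $\chi$ be smooth and equal to $1$ near $x$, and let $V$ be a closed conic neighborhood of $\xi$ in the chart $M_\alpha$. There are a constant $C$ and a continuous seminorm $r$ on $\cD'$ such that
\[\sup_{i\in\Sigma}w_i^N|u_i|\le C\,P_{N+d,\chi\theta_\alpha,V}(u)+r(u)\qquad(u\in\cD').\]
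\item[(b)] If, in any trivializing chart, $(x,\xi)\notin\supp\chi\times V$, then $P_{N,\chi,V}(e_i)$ is rapid on $\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\supp\theta_\alpha$ we have $\dist(\cdot,x_i)\le2\dist(\cdot,y)$. So if $\chi_0=1$ near $x$, \eqref{decay} shows that all derivatives of $(1-\chi_0)e_i$ and $(1-\chi_0)f_i$ are rapid on $\Sigma$ in the uniform norm.

(a) The family $w_i^N(1-\chi)f_i$ is bounded in $\cD$ and contributes to $r$. The number $\langle u,\chi f_i\rangle$ is a combination of components of the values $\widehat{\chi\theta_\alpha u}(k)$, with coefficients of total modulus at most $w_i^d$. For all but finitely many $i\in\Sigma$, these $k$ lie in $V$ and $|k|\asymp w_i$. The remaining indices are absorbed in $r$.

(b) We may replace $e_i$ by $\chi_0e_i$, with $\supp\chi_0$ as small as we like. This settles the case $x\notin\supp\chi$. Otherwise $\xi\notin V$. Let $\tau$ be the change of charts. Then $\widehat{\chi\chi_0e_i}(\eta)$ is a combination, with coefficients as before, of integrals
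\[\int a(z)\,e^{\ii(k\cdot\tau(z)-\eta\cdot z)}\,dz\]
with a fixed amplitude $a$ supported in $\supp\chi_0$. For all but finitely many $i$, the covectors ${}^t\tau'(z)k$ stay in a closed cone disjoint from $V$. For $\eta\in V$ the gradient of the phase then has norm at least $c(w_i+|\eta|)$, and its higher derivatives are $O(w_i)$. Integration by parts bounds the integrals by $C_L(w_i+|\eta|)^{-L}$ for every $L$.
\end{proof}

\section{Bounded sets, completeness and duality}

Let $\fs_\lambda$ be the set of nonnegative moderate sequences that are rapid on every $\Sigma$ converging to a point outside $\lambda$. Let $\fs^0_\lambda$ consist of those that also vanish outside finitely many $I_\alpha$. Both sets are stable under division by $\rho$. In this section $(X,\fs;Y,\ft)$ denotes either of
\begin{gather*}
\big(\cE'_{[\lambda]}(M;E),\ \fs^0_\lambda\,;\ \cD'_{[-\lambda^c]}(M;E^*),\ \fs_{\lambda^c}\big),\\
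\big(\cD'_{[\lambda]}(M;E),\ \fs_\lambda\,;\ \cE'_{[-\lambda^c]}(M;E^*),\ \fs^0_{\lambda^c}\big).
\end{gather*}

\begin{lemma}\label{polarity}
A nonnegative sequence $a$ belongs to $\fs$ if and only if $ab$ is bounded for every $b\in\ft$. In that case $\sum a_ib_i<\infty$ for every $b\in\ft$. The same holds with $\fs$ and $\ft$ exchanged.
\end{lemma}

\begin{proof}
Let $a\in\fs$ and $b\in\ft$. Their product vanishes outside finitely many $I_\alpha$. If it were unbounded, it would tend to infinity on a convergent set $\Sigma$. But the limit of $\Sigma$ lies outside $\lambda$ or outside $\lambda^c$, so one factor is rapid on $\Sigma$, while the other is moderate. Hence $ab$ is bounded. Applying this to $a/\rho$ gives summability.

If $a\notin\fs$, one of the following cases occurs. Each provides a $b\in\ft$, zero where not specified, with $ab$ unbounded.
\begin{itemize}
\item There are distinct $i_n$ in one $I_\alpha$ with $a_{i_n}\ge w_{i_n}^{2n}$. Take $b_{i_n}=w_{i_n}^{-n}$.
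\item Some $w^Na$ is unbounded on a set $\Sigma$ converging to a point of $\lambda^c$. Take $b=w^N$ on $\Sigma$.
\item $\fs=\fs_\lambda^0$ and $a_{i_n}>0$ for a sequence of indices in distinct $I_\alpha$. Take $b_{i_n}=n/a_{i_n}$.
\end{itemize}
For the last assertion, use the other quadruple and the cone $\lambda^c$.
\end{proof}

We call \emph{nuclear frame} of a locally convex space $Z$ a countable family of vectors $e_i\in Z$, forms $f_i\in Z'$ and numbers $\rho_i>0$ of sum $1$ with two properties: $z=\sum f_i(z)e_i$ for every $z\in Z$, and the operators $R_i=\rho_i^{-1}f_i(\cdot)e_i$ are equicontinuous. Such a space is nuclear by (F2), since $p\le\sum\rho_i\,p\circ R_i$ for each continuous seminorm $p$.

\begin{proposition}\label{sequence}
Let $\lambda$ be any cone.
\begin{enumerate}
\item[(i)] A set $B\subset\cD'$ is a bounded subset of $X$ if and only if the sequence $a^B_i=\sup_{u\in B}|u_i|$ belongs to $\fs$. It is then bounded in a stage.
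\item[(ii)] The space $X$ is complete, and $(e_i,f_i,\rho_i)$ is a nuclear frame of $X$.
\item[(iii)] The dual of $X$ is $Y$, and its equicontinuous subsets are the bounded subsets of $Y$.
\end{enumerate}
\end{proposition}

\begin{proof}
\step{1}{From distributions to sequences.}
Let $B$ be bounded in $X$. It is bounded in $\cD'$, so $a^B$ is moderate. If $X=\cE'_{[\lambda]}$, it is bounded in $\cE'$, so $a^B$ vanishes outside finitely many $I_\alpha$. Let $\Sigma$ converge to a point outside $\lambda$. For any stage, this point is outside the closed cone $\Pi_{N+d}$. Lemma \ref{packets}(a), with $\supp\chi$ and $V$ small, shows that $u\mapsto\sup_\Sigma w_i^N|u_i|$ is a continuous seminorm on that stage. It is therefore continuous on $X$ and bounded on $B$. Thus $a^B\in\fs$.

\step{2}{From sequences to distributions.}
Let $a\in\fs$. We claim that $\{a_ie_i:i\in I\}$ is bounded in a stage. It is weakly, hence strongly, bounded in $\cD'$, and it is supported in one compact set if $\fs=\fs^0_\lambda$. Let $\Pi_N$ be the cone of limits of convergent subsets of $\{i:a_i>w_i^{-N-d}\}$. These cones increase and lie in $\lambda$. They are closed, because sets of accumulation points are closed and the atlas is locally finite.

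Suppose that $\supp\chi\times V$ misses $\Pi_N$ and that $a_iP_{N,\chi,V}(e_i)$ is unbounded. Only finitely many charts meet $\supp\chi$, so this sequence tends to infinity on a convergent set $\Sigma$. By Lemma \ref{packets}(b), the limit of $\Sigma$ lies in $\supp\chi\times V$, hence outside $\Pi_N$. Then $a_i\le w_i^{-N-d}$ for all but finitely many $i\in\Sigma$, whereas $P_{N,\chi,V}(e_i)=O(w_i^{N+d})$ by \eqref{decay}. This contradiction proves the claim.

Now assume $a^B\in\fs$ and apply the claim to $a^B/\rho^2$. Each defining seminorm $P$ of the resulting stage satisfies $P(u_ie_i)\le C_P\rho_i^2$ for $u\in B$. As $P$ is weakly lower semicontinuous on $\cD'$, \eqref{expansion} gives, for finite $I_0\subset I$,
\[P\Big(u-\sum_{i\in I_0}u_ie_i\Big)\le C_P\sup_{i\notin I_0}\rho_i,\qquad P(R_iu)\le C_P .\]
Taking $I_0=\emptyset$ finishes the proof of (i). The remainders lie in arbitrarily small multiples of one bounded set, so \eqref{expansion} converges in $X$. Finally $\bigcup_iR_i(B)$ is bounded for every bounded $B$. Since $X$ is bornological, the $R_i$ are equicontinuous.

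\step{3}{Completeness and duality.}
For $b\in\ft$ put $\|u\|_b=\sum b_i|u_i|$. By (i) and Lemma \ref{polarity}, these seminorms are bounded on bounded sets of $X$, hence continuous, and a distribution lies in $X$ as soon as all of them are finite. Conversely, let $p$ be a continuous seminorm on $X$. The claim of Step 2 and Lemma \ref{polarity} show that $b=(p(e_i))_i\in\ft$, and the expansion gives $p\le\|\cdot\|_b$. So the $\|\cdot\|_b$ define the topology. A Cauchy net in $X$ has a limit in $\cD'$. By lower semicontinuity of the $\|\cdot\|_b$, this limit lies in $X$ and the net converges to it in $X$. This proves (ii).

The inclusion $\cD\to X$ is bounded, hence continuous, and it has dense range by (ii). Thus $X'$ is a space of distributions. Exchanging $e_i$ and $f_i$ gives a system of packets for $E^*$ with opposite frequencies. By (i), a set $H$ of distributions is therefore bounded in $Y$ if and only if $b^H_i=\sup_{v\in H}|\langle e_i,v\rangle|$ defines an element of $\ft$. In that case the forms $u\mapsto\sum u_i\langle e_i,v\rangle$ extend the $v\in H$ to $X$ and are dominated by $\|\cdot\|_{b^H}$. Conversely, if $H\subset X'$ is dominated by a continuous seminorm $p$, then $b^H\le(p(e_i))_i\in\ft$. This proves (iii).
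\end{proof}

\section{Tensor products and spaces of multilinear maps}

\begin{lemma}\label{tensor}
If $\lambda_1\dot\times\lambda_2\subset\lambda$, the tensor product is a hypocontinuous map
\[\cE'_{[\lambda_1]}(M_1;E_1)\times\cE'_{[\lambda_2]}(M_2;E_2)\to\cE'_{[\lambda]}(M_1\times M_2;E_1\otimes E_2).\]
\end{lemma}

\begin{proof}
It suffices to show that $B=\{u\otimes v:u\in B_1,v\in B_2\}$ is bounded when $B_1$ and $B_2$ are. We apply Proposition \ref{sequence}(i), with packets built from product charts and cutoffs $\theta_1\otimes\theta_2$. As $B$ is bounded in $\cE'$, we only need $a^B$ to be rapid on each $\Sigma$ converging to a point $(x_1,x_2;\xi_1,\xi_2)\notin\lambda$. By symmetry we may assume $\xi_1\ne0$ and $(x_1,\xi_1)\notin\lambda_1$.

Choose $L$ with $|\widehat{\theta_2v}(\eta_2)|\le C(1+|\eta_2|)^L$ on $B_2$, and fix $N$. The set $B_1$ is bounded in a stage. So $P_{N+L,\chi\theta_1,V}$ is bounded on $B_1$ for some $\chi$ equal to $1$ near $x_1$ and some closed conic neighborhood $V$ of $\xi_1$. For $c>|\xi_2|/|\xi_1|$, the cone $V'=\{\eta_1\in V,\ |\eta_2|\le c|\eta_1|\}$ is a neighborhood of $(\xi_1,\xi_2)$, and
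\[P_{N,\chi\theta_1\otimes\theta_2,V'}(u\otimes v)\le C'P_{N+L,\chi\theta_1,V}(u)\qquad(v\in B_2).\]
Since $N$ is arbitrary, Lemma \ref{packets}(a) shows that $a^B$ is rapid on $\Sigma$.
\end{proof}

For two cones $\gamma,\gamma'$ and $n\ge1$, let $L_n=L_n(\gamma,\gamma')$ be the space of bounded $n$-linear forms on
\[\cD'_{[\gamma]}(M;E)^{n-1}\times\cD'_{[-\gamma'^c]}(M;E),\]
with the topology of uniform convergence on products of bounded sets. In \cite{Dab2} one finds instead the space $L_{\beta e}[\cD'_{[\gamma]}(M;E)^{n-1};\cE'_{[\gamma']}(M;E^*)]$ of multilinear maps hypocontinuous with respect to equicontinuous sets, with uniform convergence on products of such sets. The two spaces coincide. Indeed, by Proposition \ref{sequence}(iii), the equicontinuous sets are the bounded ones, and $\cE'_{[\gamma']}$ is the strong dual of the bornological space $\cD'_{[-\gamma'^c]}$.

For an $n$-tuple $h$ and $A\subset\{1,\dots,n\}$, we write $h_A$ for the entries indexed by $A$, in increasing order.

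\begin{lemma}\label{multilinear}
The space $L_n$ is complete and has a nuclear frame. If $-\gamma\subset\gamma'^c$ and $0<|A|<n$, then $\mu_A(S,T)(h)=S(h_A)T(h_{A^c})$ defines a continuous bilinear map $\mu_A:L_{|A|}\times L_{n-|A|}\to L_n$.
\end{lemma}

\begin{proof}
A Cauchy net converges uniformly on products of bounded sets, and its limit is multilinear and bounded. So $L_n$ is complete. The operators $T\mapsto T\circ(R_{i_1},\dots,R_{i_n})$ have rank at most one. They are equicontinuous, because $\bigcup_iR_i(B)$ is bounded when $B$ is. Hence the series $\sum\rho_{i_1}\cdots\rho_{i_n}\,T\circ(R_{i_1},\dots,R_{i_n})$ converges absolutely in $L_n$. Its sum is $T$, as $T$ is separately continuous. This is the required frame.

If $-\gamma\subset\gamma'^c$, bounded subsets of $\cD'_{[\gamma]}$ are bounded in $\cD'_{[-\gamma'^c]}$. Moreover $h_n$ comes last in whichever of $h_A,h_{A^c}$ contains it. The supremum of $|\mu_A(S,T)|$ on a product of bounded sets is therefore the product of a seminorm of $S$ and a seminorm of $T$.
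\end{proof}

The next lemma is all we need about vector values. It takes the place of the crossing theorem of \cite{Sch2}.

\begin{lemma}\label{vector}
Let $Z_1$ and $Z_2$ have nuclear frames, and let $\fE$ be locally convex.
\begin{enumerate}
\item[(a)] The space $Z_1\otimes\fE$ is dense in $Z_1\epsilon\fE$, and $Z_1\epsilon\fE$ is nuclear if $\fE$ is.
\item[(b)] Let $\fE$ be a quasi-complete algebra with continuous product, $Z$ a complete space, and $\mu:Z_1\times Z_2\to Z$ a hypocontinuous (resp.\ continuous) bilinear map. Then $(z_1\otimes a,z_2\otimes b)\mapsto\mu(z_1,z_2)\otimes ab$ extends to a hypocontinuous (resp.\ continuous) bilinear map $\tilde\mu:(Z_1\epsilon\fE)\times(Z_2\epsilon\fE)\to Z\epsilon\fE$.
\end{enumerate}
\end{lemma}

\begin{proof}
We index the frame of $Z_1$ by $i$ and that of $Z_2$ by $k$. If $p$ is a continuous seminorm on $Z_1$, so is $\tilde p=\sup_ip\circ R_i$. For $S\in Z_1\epsilon\fE$ put $S_i=S(f_i)\in\fE$. Then
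\begin{equation}\label{coeff}
p(e_i)\,q(S_i)=\rho_i\sup_{|\psi|\le q}p(R_i\psi S)\le\rho_i\,(\tilde p\epsilon q)(S).
\end{equation}
Since $\psi S=\sum\psi(S_i)e_i$, it follows that $S=\sum e_i\otimes S_i$ in $Z_1\epsilon\fE$. With (F2), this proves (a).

For (b) we set
\[\tilde\mu(S,T)=\sum_{i,k}\mu(e_i,e_k)\otimes S_iT_k .\]
Let $p,q$ be continuous seminorms on $Z,\fE$, and choose a continuous $q'$ with $q(ab)\le q'(a)q'(b)$. Put $S^i=\rho_i^{-1}q'(S_i)e_i\in Z_1$, and define $T^k\in Z_2$ in the same way. Then
\begin{equation}\label{double}
\sum_{i,k}p(\mu(e_i,e_k))\,q(S_iT_k)\le\sup_{i,k}p\big(\mu(S^i,T^k)\big).
\end{equation}
By \eqref{coeff}, $p_1(S^i)\le(\tilde p_1\epsilon q')(S)$ and $p_2(T^k)\le(\tilde p_2\epsilon q')(T)$ for all continuous seminorms $p_1,p_2$. If $S$ stays in a bounded set, so do all the $S^i$. Hypocontinuity of $\mu$ then provides a $p_2$ such that \eqref{double} is at most $(\tilde p_2\epsilon q')(T)$. Thus the series converges absolutely in the quasi-complete space $Z\epsilon\fE$. Together with the symmetric estimate, this shows that $\tilde\mu$ is hypocontinuous. If $p(\mu(z_1,z_2))\le p_1(z_1)p_2(z_2)$, then \eqref{double} is at most $(\tilde p_1\epsilon q')(S)\,(\tilde p_2\epsilon q')(T)$. The value on elementary tensors follows from the separate continuity of $\mu$.
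\end{proof}

\part{Application to spaces of smooth functionals}

\section{Completeness, nuclearity and products}

We recall the setting of \cite[section 5]{Dab2}. Let $E\to U$ be a real vector bundle over a manifold as above, $\sU\subset\cE(U,E)$ an open set, $\fE$ a locally convex space and $J$ any set. For $n\ge1$ and $j\in J$, the derivatives are controlled in one of two kinds of spaces:
\begin{itemize}
\item $Z_{n,j}=\cE'_{[\lambda_{n,j}]}(U^n;(E^{\otimes n})^*)$, for cones $\lambda_{n,j}\subset\dot T^*U^n$ (the \emph{wave front case});
\item $Z_{n,j}=L_n(\gamma_j,\gamma_j')$, for a family $\Gamma=(\gamma_j,\gamma'_j)_{j}$ of pairs of cones in $\dot T^*U$ (the \emph{operadic case}).
\end{itemize}
In both cases an element of $Z_{n,j}\epsilon\fE$ is determined by its values $T[h_1,\dots,h_n]\in\fE$ on test sections.

Let $\sF$ be the space of smooth maps $F:\sU\to\fE$ such that $F^{(n)}$ is smooth from $\sU$ to $Z_{n,j}\epsilon\fE$ for all $n,j$. Its topology $\cI_s$ is the initial topology for the maps
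\begin{equation}\label{initial}
F\mapsto F\circ c\in C^\infty(\R^m,\fE),\qquad F\mapsto F^{(n)}\circ c\in C^\infty(\R^m,Z_{n,j}\epsilon\fE),
\end{equation}
where $c:\R^m\to\sU$ is smooth. Allowing only $m=1$ gives the topology $\cI_c$. We fix either of them.

For a family $\cC$ of closed subsets of $U$, let $\cC^o$ be the family of open sets that meet each member of $\cC$ in a relatively compact set. The polar of a family of open sets is the family of closed sets defined in the same way. One calls $\cC$ \emph{polar} if $\cC=\cC^{oo}$, and \emph{countably generated} if it is the bipolar of a countable family. A polar family is stable under finite unions.

Supports are tested against a subspace $W\subset\fE'$, by default the whole dual. Let $\fN\subset\fE$ be its annihilator, so that by default $\fN=0$. For a closed set $C\subset U$, let $\sF_C$ be the subspace of $\sF$ where $F^{(1)}(\varphi)[h]\in\fN$ for all $\varphi\in\sU$ and all test sections $h$ supported outside $C$. For polar $\cC$, put
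\[\Find(\cC)=\varinjlim_{C\in\cC}\sF_C,\qquad\Fproj(\cC)=\varprojlim_{O\in\cC^o}\Find(\{O\}^o).\]
In \cite{Dab2}, where $\mathscr B$ is a bornology on $W$, these limits define the topologies $\cI_{si},\cI_{ci}$, respectively $\cI_{sp},\cI_{cp}$, of the spaces
\[\sF_\lambda(\cE(U,E),\sU,\mathcal K,\cC;(\fE,\mathscr B))\qquad\text{and}\qquad\sF_\Gamma(\sU,\cC;(\fE,\mathscr B)).\]
When $\cC$ consists of all closed sets, both limits equal $\sF$.\footnote{In the description of these spaces as sets in \cite{Dab2}, the support may depend on $B\in\mathscr B$; in the limits defining their topologies it does not. The two agree if $W\in\mathscr B$, as for the default bornology. In general the larger set is the intersection over $B$ of the spaces obtained with $\fN=B^\perp$, and Theorem \ref{main}(i) passes to this intersection with its projective topology.}

For products we use the following conditions, in the wave front case and the operadic case respectively.

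\medskip
\noindent\textbf{Assumption 1}: $\lambda_{|A|,j}\dot\times\lambda_{n-|A|,j}\subset\lambda_{n,j}$ under the identification $U^A\times U^{A^c}=U^n$, for all $n,j$ and all nonempty proper subsets $A\subset\{1,\dots,n\}$.

\medskip
\noindent\textbf{Assumption 2}: $-\gamma_j\subset(\gamma_j')^c$ for all $j$.
\medskip

In \cite{Dab2}, Assumption 1 is written $\lambda_{n,j}\dot\times\lambda_{N,j}\subset\lambda_{n+N,j}$, with no mention of the order of the variables. For cones invariant under permutations this is the same condition. The non-invariant cones considered there satisfy our formulation as well.

\begin{ex}
Let $-\gamma\subset\gamma'^c$ and $\lambda_n=((-\gamma)^{\dot\times(n-1)}\dot\times\gamma'^c)^c$. This covers \cite[Examples 17--19]{Dab2}, and in particular the microcausal cones, for which $-\gamma=\gamma'^c$ is a closed light cone. A nonzero covector lies outside $\lambda_n$ exactly when its first $n-1$ components are in $-\gamma\cup0$ and all its components are in $\gamma'^c\cup0$. Its parts indexed by $A$ and $A^c$ inherit this property, and one of them is nonzero. So Assumption 1 holds.
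\end{ex}

\begin{theorem}[Dabrowski {\cite[Theorem 20]{Dab2}}]\label{main}
Consider the wave front case or the operadic case, with the topology $\cI_s$ or $\cI_c$, and let $\cC$ be a polar family.
\begin{enumerate}
\item[(i)] If $\fE$ is complete (resp.\ nuclear), so is $\Fproj(\cC)$. So is $\Find(\cC)$ when $\cC$ is countably generated.
\item[(ii)] Let $\fE$ be a quasi-complete algebra with continuous product. Under Assumption 1 in the wave front case, $\sF$ is an algebra with hypocontinuous pointwise product. Under Assumption 2 in the operadic case, it is an algebra with continuous product. In both cases $\Find(\cC)$ is an algebra with hypocontinuous product, provided $\fN$ is a two-sided ideal (for instance $\fN=0$).
\end{enumerate}
\end{theorem}

Unlike \cite{Dab2}, we do not require $\cC$ to be enlargeable. No countability of $\cC$ is needed in (ii).

\begin{proof}
By Proposition \ref{sequence} and Lemma \ref{multilinear}, each $Z_{n,j}$ is complete and has a nuclear frame.

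\step{1}{Nuclearity and completeness of $\sF$.}
The maps \eqref{initial} embed $\sF$ in the product of their targets. If $\fE$ is nuclear, these targets are nuclear by Lemma \ref{vector}(a) and (F2), and so is $\sF$.

If $\fE$ is complete, the targets are complete by (F1) and (F2). Let $(F_\iota)$ be a Cauchy net. Taking $c$ constant shows that $F_\iota$ and $F_\iota^{(n)}$ have pointwise limits $F:\sU\to\fE$ and $G_{n,j}:\sU\to Z_{n,j}\epsilon\fE$. After composition with any $c$ the convergence holds in $C^\infty$, so these limits are smooth. Given a real test section $h$, take a curve with $c(t)=\varphi+th$ near $0$. Then
\[F^{(n)}(\varphi)[h,\dots,h]=(F\circ c)^{(n)}(0)=\lim_\iota(F_\iota\circ c)^{(n)}(0)=G_{n,j}(\varphi)[h,\dots,h].\]
Both $F^{(n)}(\varphi)$ and $G_{n,j}(\varphi)$ are symmetric on test sections, so they agree by polarization. Hence $F\in\sF$ and $F_\iota\to F$.

\step{2}{The product on $\sF$.}
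Put $Z_{0,j}=\CC$. For $A\subset\{1,\dots,n\}$, let $\mu_A:Z_{|A|,j}\times Z_{n-|A|,j}\to Z_{n,j}$ be the tensor product that puts its first factor in the variables indexed by $A$. If $A$ or $A^c$ is empty, this is scalar multiplication. Otherwise it is hypocontinuous in the wave front case by Lemma \ref{tensor}, and continuous in the operadic case by Lemma \ref{multilinear}. The extension $\tilde\mu_A$ of Lemma \ref{vector}(b) has the same property. By density of the algebraic tensor products, $\tilde\mu_A(S,T)[h]=S[h_A]\,T[h_{A^c}]$ for every tuple $h$ of test sections.

For $F,G\in\sF$ the product $FG$ is smooth, and the Leibniz rule reads
\[(FG)^{(n)}=\sum_A\tilde\mu_A\big(F^{(|A|)},G^{(n-|A|)}\big).\]
By (F4) the right side is smooth with values in $Z_{n,j}\epsilon\fE$, so $FG\in\sF$. For $n\ge0$, each partial derivative of $(FG)^{(n)}\circ c$ at $t$ is a finite sum of terms
\[\tilde\mu_A\Big(\partial^{\kappa}(F^{(|A|)}\circ c)(t),\ \partial^{\kappa'}(G^{(n-|A|)}\circ c)(t)\Big).\]
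Let $t$ range over a compact set. A continuous seminorm of either argument is then dominated by a continuous seminorm of $F$, respectively $G$. In particular that argument stays bounded when $F$, respectively $G$, does. So the product of $\sF$ is hypocontinuous, or continuous, whenever the $\tilde\mu_A$ are.

\step{3}{Support conditions.}
Let $(K_k)$ be an increasing sequence of compact sets whose interiors cover $U$. The family $\{O\}^o$ has the cofinal sequence $O^c\cup K_k$. A countably generated family $\{D_1,D_2,\dots\}^{oo}$ has the cofinal sequence $C_k=D_1\cup\dots\cup D_k\cup K_k$. To see this (cf.\ \cite[Example 3]{Dab1}), let $C$ be a closed set contained in no $C_k$. Choose relatively compact open sets $O_k$ that meet $C$ and miss $C_k$. Their union lies in $\{D_1,D_2,\dots\}^o$, and its intersection with $C$ is not relatively compact. So $C$ is not in the bipolar.

Each $\sF_C$ is closed in $\sF$, because $F\mapsto F^{(1)}(\varphi)[h]$ is continuous. For both kinds of families, $\Find$ is thus a limit as in (F3), and it is complete or nuclear when $\sF$ is. The spaces $\Find(\{O\}^o)$ inject continuously in $\sF$, so their intersection $\Fproj(\cC)$ is a closed subspace of their product. This proves (i).

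Finally, let $\fN$ be an ideal. The Leibniz rule gives $\sF_C\,\sF_{C'}\subset\sF_{C\cup C'}$. Let $H$ be bounded in $\Find(\cC)$, hence in $\sF$, and let $C$ be the smallest closed set with $H\subset\sF_C$. For each $O\in\cC^o$ the set $H$ is bounded in $\Find(\{O\}^o)$, so $C\in\{O\}^o$ by (F3). Therefore $C\in\cC^{oo}=\cC$. By Step 2, the left and right multiplications by elements of $H$ are equicontinuous from $\sF_{C'}$ to $\sF_{C\cup C'}$ for each $C'\in\cC$. If $p$ is a continuous seminorm on $\Find(\cC)$, the seminorm
\[G\mapsto\sup_{F\in H}\big(p(FG)+p(GF)\big)\]
is thus continuous on every $\sF_{C'}$, hence on $\Find(\cC)$. This proves (ii).
\end{proof}

\begin{remark}\label{counter}
The two conditions made explicit above cannot be omitted. Take $U=\R$, the trivial line bundle, $\sU=\cE(\R)$, and a real nonzero $\chi\in\cD((-\frac12,\frac12))$.

First, it is not enough to require Assumption 1 for $A=\{1,\dots,k\}$. Let
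\[\lambda_1=\emptyset,\qquad\lambda_2=\{(x,x;\xi,-\xi):\xi\ne0\},\qquad\lambda_3=(\lambda_1\dot\times\lambda_2)\cup(\lambda_2\dot\times\lambda_1),\]
and $\lambda_n=\dot T^*U^n$ for $n\ge4$. These cones satisfy the weaker condition, and the functionals $F(\varphi)=\int\chi\varphi^2$ and $G(\varphi)=\int\chi\varphi$ belong to $\sF$. Choose $x\ne y$ with $\chi(x)\chi(y)\ne0$. Near $(x,y,x)$ the distribution $(FG)^{(3)}$ equals $2\chi(x_1)\chi(x_2)\delta(x_1-x_3)$. Its $DWF$ contains $(x,y,x;1,0,-1)\notin\lambda_3$, so $FG\notin\sF$.

Second, suppose $a\in\fN$ and $b\in\fE$ are such that $ab\notin\fN$; the case $ba\notin\fN$ is symmetric. Put
\[\ell_k(\varphi)=\int\chi(x-k)\varphi(x)\,dx,\qquad \Phi(\varphi)=\sum_{k\ge1}\chi(\ell_0(\varphi)-k)\,\ell_k(\varphi).\]
The sum is locally finite in $\varphi$, so each $\Phi^{(n)}$ is smooth with values in $\cD(U^n)$. The supports of the $\Phi^{(1)}(\varphi)$ have unbounded union. The functional $\Phi a$ and the constant $b$ both lie in $\sF_\emptyset$, but their product lies in no $\sF_C$ with $C$ compact.
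\end{remark}

\begin{thebibliography}{99}

\bibitem{BDH} C.~Brouder, N.~V.~Dang and F.~H\'elein, \emph{Continuity of the fundamental operations on distributions having a specified wave front set (with a counterexample by Semyon Alesker)}, Studia Math. \textbf{232} (2016), 201--226.

\bibitem{BDLR} C.~Brouder, N.~V.~Dang, C.~Laurent-Gengoux and K.~Rejzner, \emph{Properties of field functionals and characterization of local functionals}, J. Math. Phys. \textbf{59} (2018), 023508.

\bibitem{BDF} R.~Brunetti, M.~D\"utsch and K.~Fredenhagen, \emph{Perturbative algebraic quantum field theory and the renormalization groups}, Adv. Theor. Math. Phys. \textbf{13} (2009), 1541--1599.

\bibitem{BFR} R.~Brunetti, K.~Fredenhagen and P.~L.~Ribeiro, \emph{Algebraic structure of classical field theory: kinematics and linearized dynamics for real scalar fields}, Comm. Math. Phys. \textbf{368} (2019), 519--584; arXiv:1209.2148.

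\bibitem{CF} A.~C\'ordoba and C.~Fefferman, \emph{Wave packets and Fourier integral operators}, Comm. Partial Differential Equations \textbf{3} (1978), 979--1005.

\bibitem{Dab1} Y.~Dabrowski, \emph{Functional properties of generalized H\"ormander spaces of distributions I: Duality theory, completions and bornologifications}, arXiv:1411.3012.

\bibitem{Dab2} Y.~Dabrowski, \emph{Functional properties of generalized H\"ormander spaces of distributions II: Multilinear maps and applications to spaces of functionals with wave front set conditions}, arXiv:1412.1749.

\bibitem{DB} Y.~Dabrowski and C.~Brouder, \emph{Functional properties of H\"ormander's space of distributions having a specified wavefront set}, Comm. Math. Phys. \textbf{332} (2014), 1345--1380.

\bibitem{DGM} I.~Daubechies, A.~Grossmann and Y.~Meyer, \emph{Painless nonorthogonal expansions}, J. Math. Phys. \textbf{27} (1986), 1271--1283.

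\bibitem{DN} A.~Debrouwere and L.~Neyt, \emph{Sequence space representations of Beurling--Bj\"orck spaces via Gabor frames and Wilson bases}, arXiv:2508.05565.

\bibitem{Del} J.-M.~Delort, \emph{F.B.I. Transformation}, Lecture Notes in Math. 1522, Springer, 1992.

\bibitem{DY} L.~Demanet and L.~Ying, \emph{Wave atoms and sparsity of oscillatory patterns}, Appl. Comput. Harmon. Anal. \textbf{23} (2007), 368--387.

\bibitem{HRV} E.~Hawkins, K.~Rejzner and B.~Visser, \emph{A novel class of functionals for perturbative algebraic quantum field theory}, arXiv:2312.15203.

\bibitem{Kot} G.~K\"othe, \emph{Topological Vector Spaces I}, Springer, 1969.

\bibitem{KM} A.~Kriegl and P.~W.~Michor, \emph{The Convenient Setting of Global Analysis}, Amer. Math. Soc., 1997.

\bibitem{MPSV} S.~Maksimovi\'c, S.~Pilipovi\'c, P.~Sokoloski and J.~Vindas, \emph{Wave fronts via Fourier series coefficients}, Publ. Inst. Math. (Beograd) \textbf{97(111)} (2015), 1--10.

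\bibitem{Pie} A.~Pietsch, \emph{Nuclear Locally Convex Spaces}, Springer, 1972.

\bibitem{Rad} M.~J.~Radzikowski, \emph{Micro-local approach to the Hadamard condition in quantum field theory on curved space-time}, Comm. Math. Phys. \textbf{179} (1996), 529--553.

\bibitem{Sfr} H.~H.~Schaefer, \emph{Topological Vector Spaces}, Springer, 1971.

\bibitem{Sch1} L.~Schwartz, \emph{Th\'eorie des distributions \`a valeurs vectorielles I}, Ann. Inst. Fourier \textbf{7} (1957), 1--141.

\bibitem{Sch2} L.~Schwartz, \emph{Th\'eorie des distributions \`a valeurs vectorielles II}, Ann. Inst. Fourier \textbf{8} (1958), 1--209.

\bibitem{Tre} F.~Tr\`eves, \emph{Topological Vector Spaces, Distributions and Kernels}, Academic Press, 1967.

\end{thebibliography}
\end{document}
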